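# Radiative lifetime distribution of strongly disordered semiconductors with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

The radiative lifetime distribution of a correlated electron–hole plasma is derived for a disordered one-dimensional two-band tight-binding model. The unscreened Coulomb attraction is included without approximation, and the band structure may be direct or indirect. For dilute carriers at low temperature and large system size, the power-law exponent of the distribution is proved to be exactly one, at every disorder and interaction strength. The upper cutoff is bounded by two explicit Lyapunov exponents, and both bounds are attained. Without interaction, the cutoff is set by the localization length at the band edge. For an immobile hole, any nonzero Coulomb attraction replaces this length by the largest localization length in the band. At strong disorder this shortens the lifetime by a factor approaching four per site of electron–hole separation.

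## 1. Introduction

Radiative lifetimes in disordered semiconductors are sensitive to the tails of localized states. In the distant-pair picture [2], an electron and a hole at distance $r$ recombine at a rate proportional to $e^{-2r/\xi}$. The length $\xi$ enters as a parameter, and the attraction only shifts the photon energy.

Bozsoki et al. [1] replaced this description by a microscopic luminescence formula containing both disorder and Coulomb interaction. They evaluated it numerically on rings of 10 to 30 sites. At strong disorder and low temperature they found a power-law lifetime distribution with an exponent near one, but left its value unsettled. They also concluded that the interaction loses importance as the disorder grows.

The analogous law for resonance widths of open disordered chains is now well understood, by numerical, analytical and rigorous methods [3–6]. These results concern a single particle. For interacting pairs, interaction-assisted propagation has been seen numerically [7], and localization has been proved for sufficiently rapidly decaying interactions [8–10]. Those theorems give neither the sharp decay rate nor lower bounds on optical matrix elements. Both are needed here, because the Coulomb tail distributes the emission over all pair states and the dipole sums contain terms of both signs.

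In this paper we prove, for the lifetime $\tau$ defined in Ref. [1] on a ring of $N$ sites,

$$2\gamma_* r-o(N)\le \ln\tau\le 2\gamma_0 r+o(N).\tag{1}$$

Here $r$ is the separation of the lowest electron and hole states, $\gamma_0$ is the band-edge Lyapunov exponent, and $\gamma_*<\gamma_0$ is the minimal one. The right-hand bound is attained without interaction. The left-hand bound is attained for an immobile hole at every nonzero interaction strength. The distant-pair formula with the occupied state's own localization length therefore fails in that case by an exponentially large factor.

Section 2 defines the model, and Section 3 derives bounds on the emission rate. Section 4 states and discusses the resulting lifetime distribution. Section 5 lists what remains open.

## 2. The model

### 2.1 The interacting pair

We take a ring with an even number $N$ of sites and denote the distance on it by $|x-y|$. After an energy shift and, where needed, the gauge transformation $(-1)^x$, the one-particle Hamiltonians of Ref. [1] are

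$$(h_\lambda\psi)(x)=-J_\lambda[\psi(x+1)+\psi(x-1)]+\eta^\lambda_x\psi(x),\qquad \lambda=e,h .$$

The $\eta_x^\lambda$ are independent and uniform on $[0,W_\lambda]$. We assume $W_\lambda>0$, $J_e>0$ and $J_h\ge0$. The case $J_h=0$ describes an immobile hole. The pair Hamiltonian is

$$H=h_e\otimes1+1\otimes h_h-V(|x-y|),\qquad V(n)=\frac{U}{n+1/2},\quad U\ge0 .$$

Light couples to $D=\sum_x\sigma^x\,\delta_x\otimes\delta_x$, with $\sigma=1$ for the direct-based and $\sigma=-1$ for the indirect-based model.

Let $\Phi_\nu$ be real orthonormal eigenstates of $H$ with energies $\mathcal E_\nu$, and put $\mu_\nu=\langle\Phi_\nu|D\rangle$. Up to a constant factor, the inverse lifetime of a sample is [1]

$$\frac1\tau=\sum_\nu(E_g+\mathcal E_\nu)\,\mu_\nu^2S_\nu,\qquad S_\nu=\sum_{\alpha\beta}|\langle\Phi_\nu|\psi_\alpha\otimes\varphi_\beta\rangle|^2f^e_\alpha f^h_\beta .\tag{2}$$

Here $\psi_\alpha$ and $\varphi_\beta$ are the eigenstates of $h_e$ and $h_h$. The gap $E_g$ keeps the photon energies bounded away from zero. The $f^\lambda$ are Fermi–Dirac occupations at temperature $T$, with $k_B=1$. We fix the mean number $\bar n\in(0,1/2]$ of carriers per band. In Ref. [1], $\bar n$ lies between 0.01 and 0.03.

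Let $\psi,\varphi\ge0$ be the normalized ground states, with maxima at $x_0$ and $y_0$. Put $r=|x_0-y_0|$ and $\Psi=\psi\otimes\varphi$. At low temperature Eq. (2) reduces to

$$R=\sum_\nu\mu_\nu^2a_\nu^2,\qquad a_\nu=\langle\Phi_\nu|\Psi\rangle .$$

### 2.2 The disordered one-particle chains

For a band with $J>0$ and integrated density of states $\mathcal N$, the Lyapunov exponent is given by the Thouless formula

$$\gamma(z)=\int\ln\frac{|z-E|}{J}\,d\mathcal N(E).$$

It is continuous and positive, and the spectrum is $[-2J,W+2J]$ [11]. We define

$$\gamma_0=\min_\lambda\gamma_\lambda(-2J_\lambda),\qquad \gamma_*=\min_\lambda\min_E\gamma_\lambda(E).$$

If $J_h=0$, the hole is omitted from both minima.

A subscript on an operator denotes restriction to a set of sites. We use three known estimates.

* **Large deviations** [12]. For $\varepsilon>0$ there is $c>0$ such that, for an arc $A$ with a large number $n$ of sites and uniformly in $E$ in a compact set,
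$$\mathbb P\big(\big|n^{-1}\ln|J^{-n}\det(h_A-E)|-\gamma(E)\big|\ge\varepsilon\big)\le e^{-cn}.$$
* **Spectral averaging** [11,13]. If a set $\mathcal B$ of energies does not depend on $\eta_x$, the average of $\sum_\alpha\psi_\alpha(x)^21_{\mathcal B}(E_\alpha)$ over $\eta_x$ is at most $|\mathcal B|/W$. Summing over $x$ gives Wegner's estimate. Also, a diagonal resolvent element exceeds $t$ in modulus with probability at most $2/(Wt)$.
* **Minami's estimate** [14]. An interval of length $t$ contains two eigenvalues with probability at most $C(Nt)^2$.

All model parameters are fixed as $N\to\infty$, and the constants $c,C>0$ may depend on them. "W.h.p." means with probability tending to one. A random term is $o(N)$ if its ratio to $N$ tends to zero in probability.

## 3. Microscopic theory for the radiative rate

### 3.1 One-particle estimates

The first lemma is a finite-volume form of localization at the Lyapunov rate [12,13].

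**Lemma 1.** *Let $I$ be the ring or an arc of at most $N/2$ sites, and fix a small $\varepsilon>0$. Except with probability $C|I|^2e^{-cm}$, every normalized eigenfunction of $h_I$, with energy $E_\alpha$ and maximum at $x_\alpha$, satisfies*

$$|\psi_\alpha(y)|\le e^{-(\gamma(E_\alpha)-\varepsilon)|y-x_\alpha|}\quad\text{for }|y-x_\alpha|\ge m .$$

*Proof.* Fix $x\ne y$, let $n=|x-y|$, and let $G$ be the resolvent of $h_{I\setminus x}$. Then

$$\psi_\alpha(y)/\psi_\alpha(x)=J\sum_{x'\sim x}G(E_\alpha;y,x').$$

As a function of energy, the right side does not depend on $\eta_x$. Each nonzero term has modulus $J^k|G(y,y)|/|\det(h_A-E)|$, where $A$ is an arc of $k-1\ge n-1$ sites between $x$ and $y$. By the estimates of Section 2.2, at fixed $E$ the sum exceeds $e^{-(\gamma(E)-\varepsilon)n}$ with probability at most $Ce^{-cn}$.

By spectral averaging, the expected sum of $\psi_\alpha(x)^2$ over eigenvalues with such an excess is at most $Ce^{-cn}$. Now use $\psi_\alpha(x_\alpha)^2\ge1/|I|$ and sum over $x$ and $y$. ∎

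**Lemma 2.** *Fix a nonreal $z$ and put $v(x)=V(|x-y|)$, or fix $z<-2J$ and put $v=0$. Let $G$ be the resolvent at $z$ of $h-v$ on the ring with $y$ removed. If $x$ is reached from $y$ in $n$ steps through the neighbour $y'$, then uniformly in these sites*

$$|G(x,y')|=e^{-\gamma(z)n+o(N)} .$$

*Proof.* By Cramer's rule, $J|G(x,y')|$ is $J^n$ times a ratio of determinants on arcs of $N-1-n$ and $N-1$ sites. The function $\ln|E-z|$ is Lipschitz on the spectra involved. A perturbation therefore changes $\ln|\det|$ by at most a constant times its trace norm.

Removing $v$ costs $O(\ln N)$, and cutting into blocks of $k$ sites costs $O(N/k+k)$. The law of large numbers, followed by $k\to\infty$, gives

$$\ln|\det(h_A-v-z)|=|A|(\gamma(z)+\ln J)+o(N)$$

uniformly over arcs $A$. ∎

These lemmas determine the ground state:

$$\psi(x)=e^{-\gamma_e(-2J_e)|x-x_0|+o(N)}\quad\text{uniformly in }x.\tag{3}$$

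Indeed, long runs of small site energies force the ground-state energy $E_0$ to tend to $-2J_e$. Lemma 1 then gives the upper bound. For the lower bound, write $\psi(x)=J_e\psi(x_0)\sum_{x'\sim x_0}G(E_0;x,x')$, with the site $x_0$ removed. Below the spectrum, the entries of $G$ are positive and increase with energy. Replace $E_0$ by $z<-2J_e$, apply Lemma 2, and let $z\to-2J_e$. The same argument applies to $\varphi$ when $J_h>0$.

The next lemma excludes cancellations. It uses a ground-state version of the Kunz–Souillard change of variables [15]. The site energies can be recovered from the ground state through

$$\eta_x=E_0+J\,\frac{\psi_{x+1}+\psi_{x-1}}{\psi_x}.\tag{4}$$

Thus $E_0$ and the positive vector $\psi$, taken up to scale, are coordinates for the disorder. Equation (4) also shows that ratios of neighbouring values of $\psi$ lie in $[1/q,q]$, where $q=2+W/J$.

**Lemma 3.** *Let $F(E_0,\psi)$ be homogeneous in $\psi$ and rational of bounded degree in each $\psi_x$. Then w.h.p.*

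$$|F|\ge e^{-\sqrt N}\max_x|\psi_x\,\partial F/\partial\psi_x| .$$

*Proof.* The derivative of (4) with respect to $\ln\psi$ is $-\mathrm{diag}(\psi^{-2})$ times the ring Laplacian with bond weights $J\psi_x\psi_{x+1}$. By the matrix-tree theorem, the Jacobian in the coordinates $(E_0,\ln\psi)$ has modulus

$$J^{N-1}\Big(\sum_x\psi_x^2\Big)\Big(\sum_x\frac1{\psi_x\psi_{x+1}}\Big).$$

Fix all coordinates except one, and multiply that $\psi_x$ by $t$. The values of $t$ for which all site energies stay in $[0,W]$ form an interval in $[q^{-2},q^2]$. On this interval the Jacobian varies by a bounded factor.

W.h.p. all site energies are at least $N^{-2}$ away from $0$ and $W$. The interval then has length at least $cN^{-2}$, so the conditional density of $t$ is at most $CN^2$.

The logarithmic derivative of $F$ can exceed $e^{\sqrt N}$ only within $Ce^{-\sqrt N}$ of one of its boundedly many zeros and poles. A union bound over $x$ completes the proof. ∎

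### 3.2 Upper bound on the emission rate

For $u=(x,y)$, write $s(u)=|x-y|$ for the pair separation. Distances $|u-v|$ are sums of the electron and hole distances, so that $|s(u)-s(v)|\le|u-v|$.

**Proposition 1.** *For every $\varepsilon>0$, w.h.p. each $\Phi_\nu$ has a number $s_\nu\ge0$ such that*

$$|\Phi_\nu(u)|\le e^{-\gamma_*|s(u)-s_\nu|+\varepsilon N}\quad\text{for all }u.\tag{5}$$

*Consequently, $R\le e^{-2\gamma_*r+o(N)}$.*

The proof uses the resonance comparison familiar from multiscale analysis [8,16]. The main task is to keep the sharp rate in the presence of the Coulomb tail.

*Proof.* Fix $0<\gamma'<\gamma_*$ and set

$$\ell=\lceil\ln N\rceil,\qquad L=\ell^9,\qquad\theta=\ell^{-3/2},\qquad\rho=N^{-1/4}.$$

A *box* $B(u)=I\times K$ is a product of two arcs of $2L+1$ sites, centred at $u$.

**Step 1: a metric adapted to the disorder.** Let $Q_I(x,x')=\sum_\alpha|\psi_\alpha(x)\psi_\alpha(x')|\le1$, where the sum runs over the eigenfunctions of $h_I$. The conclusion of Lemma 1 implies

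$$Q_I(x,x')\le|I|\,e^{2\gamma'm}e^{-\gamma'|x-x'|}.\tag{6}$$

With $m=\ell^2$, Lemma 1 holds w.h.p. for all arcs of length $2L+1$ in both bands. Since $Q_I\le Q_I^\theta$, all these arcs satisfy $Q_I\le N^{o(1)}e^{-\theta\gamma'|x-x'|}$.

Call an arc *bad* if (6) fails with $m=\sqrt\ell$. A given bond lies in a bad arc with probability at most $CL^3e^{-c\sqrt\ell}\to0$. Hence only $o(N)$ bonds do so. Give these bonds length $\theta\gamma'$ and all others length $\gamma'$. This defines path metrics $d_e$ and $d_h$, and we put $d=d_e+d_h$. In every box,

$$Q_IQ_K\le N^{o(1)}e^{-d(u,v)}.\tag{7}$$

On the whole configuration space,

$$d(u,v)\ge\theta\gamma'|u-v|,\qquad d(u,v)\ge\gamma'|u-v|-o(N).\tag{8}$$

**Step 2: few levels near any energy.** We claim that, w.h.p., every box has at most $\ell^5$ noninteracting levels $E_\alpha+E_\beta$ within $3\rho$ of any real $E$.

Divide $I$ into cells of length $m=\ell^2$, the last possibly shorter. Let $I_i$ be the $m$-neighbourhood of cell $i$ in $I$. By Lemma 1, an eigenfunction centred in cell $i$ has at least half its weight in $I_i$, and its energy is within $\rho$ of $\operatorname{spec}h_{I_i}$. There are at most $2|I_i|\le6m$ such eigenfunctions. Treat $K$ in the same way.

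If the claim fails, more than $\ell/36$ pairs $(i,j)$ satisfy

$$\operatorname{dist}(E',\operatorname{spec}h_{I_i}+\operatorname{spec}h_{K_j})\le6\rho$$

for one $E'$ on a grid of spacing $\rho$. For large $N$, ten of these pairs have either pairwise disjoint $I_i$ or pairwise disjoint $K_j$. Conditionally on the other band, the ten events are independent. By Wegner's estimate each has probability at most $Cm^2\rho$. The total probability is at most

$$CN^2\rho^{-1}L^{20}(Cm^2\rho)^{10}=N^{-1/4+o(1)}.$$

**Step 3: decay in a nonresonant box.** Call a region *resonant* at $E$ if the restriction of $H$ to it has an eigenvalue at distance less than $e^{-\ell^2}$ from $E$. Let $B=B(u)$ be nonresonant, with $s(u)\ge\sqrt N$. On $B$ we then have $V\le CN^{-1/2}$.

By Step 2, some circle around $E$ with radius in $[\rho,2\rho]$ stays at distance at least $\rho/(2\ell^5+2)$ from all noninteracting levels. Consider the submultiplicative norm

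$$\|A\|=\max_v\sum_{v'}e^{d(v,v')}|A(v,v')|.$$

By (7), the noninteracting resolvent has norm at most $N^{1/4+o(1)}$ on this circle. The Born series in $V$ therefore converges, and the resolvent of $H_B$ obeys $|G_B(z;u,v)|\le Ne^{-d(u,v)}$ there.

By Weyl's inequality, $H_B$ has at most $\ell^5$ eigenvalues $e_j$ inside the circle. The maximum principle applied to $G_B(z;u,v)\prod_j(z-e_j)$ gives

$$|G_B(E;u,v)|\le Ne^{\ell^7}e^{-d(u,v)}.$$

Let $\Phi$ be an eigenfunction of $H$ with energy $E$. Express $\Phi(u)$ through $G_B$ and the values of $\Phi$ just outside $B$. Those points have $d(u,v)\ge\gamma'\ell^{7.5}$. The prefactor can therefore be absorbed by passing to $d'=(1-\ell^{-1/4})d$:

$$|\Phi(u)|\le\max_{v\ne u}e^{-d'(u,v)}|\Phi(v)|.\tag{9}$$

If (9) holds outside a nonempty set $Z$, iteration gives

$$|\Phi(u)|\le\max_{v\in Z}e^{-d'(u,v)}|\Phi(v)|.\tag{10}$$

**Step 4: no double resonances.** Let $\Sigma=\{s\le2\sqrt N\}$. We claim that, w.h.p., there is no energy at which both a box $B$ and a disjoint region $\mathcal A$ are resonant, where $\mathcal A$ is a box or $\Sigma$.

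Add $t>0$ to $\eta^e$ on $I$ and to $\eta^h$ on $K$. Every eigenvalue of $H_B$ rises by $2t$. A point outside $B$ has at most one coordinate in these arcs, so each ordered eigenvalue of $H_{\mathcal A}$ rises by at most $t$.

Fix one eigenvalue index for each operator, and put $\delta=2e^{-\ell^2}$. The events that the two eigenvalues differ by less than $\delta$ after the shifts $t=2\delta i$, $0\le i<k$, are mutually exclusive. A shift changes the law of the disorder by at most $CLt$ in total variation. The unshifted event therefore has probability at most $1/k+CLk\delta$. Take $k=\lceil\delta^{-1/2}\rceil$ and sum over the polynomially many choices of regions and indices.

**Step 5: the eigenfunction bound.** Suppose first that no box with $s(u)>3\sqrt N$ is resonant at $\mathcal E_\nu$. Then (8) and (10), with $Z=\{s\le3\sqrt N\}$, give $|\Phi_\nu(u)|\le e^{-\gamma's(u)+o(N)}$. We take $s_\nu=0$.

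Otherwise some $B(u_*)$ is resonant, with $s_\nu:=s(u_*)>3\sqrt N$. By Step 4, $\Sigma$ and all boxes disjoint from $B(u_*)$ are nonresonant. Hence (10) holds with $Z=Z_0\cup Z_*$, where

$$Z_0=\{s<\sqrt N\},\qquad Z_*=\{u:B(u)\cap B(u_*)\neq\emptyset\}.$$

Let $M=\max_{Z_0}|\Phi_\nu|$. Nonresonance of $\Sigma$ bounds $M$ by $CNe^{\ell^2}$ times the maximum just outside $\Sigma$. Applying (10) there gives

$$M\le CNe^{\ell^2}\max\big\{e^{-\gamma's_\nu+o(N)},\;Me^{-c\theta\sqrt N}\big\}.$$

Since $CNe^{\ell^2-c\theta\sqrt N}<1$, it follows that $M\le e^{-\gamma's_\nu+o(N)}$. Inserting this into (10) yields $|\Phi_\nu(u)|\le e^{-\gamma'|s(u)-s_\nu|+o(N)}$. All errors are uniform in $\nu$, and taking $\gamma'$ close to $\gamma_*$ proves (5).

Finally, let $u_0=(x_0,y_0)$. Equations (3) and (5) give

$$|\mu_\nu a_\nu|\le N^3\max_u e^{-\gamma_*(s_\nu+|s(u)-s_\nu|+|u-u_0|)+3\varepsilon N}\le e^{-\gamma_*r+4\varepsilon N}.$$

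Summing the squares over the $N^2$ pair states gives the bound on $R$. ∎

### 3.3 Lower bound on the emission rate

**Proposition 2.** *For every $U\ge0$, $R\ge e^{-2\gamma_0r-o(N)}$. For $U=0$, $R=e^{-2\gamma_0r+o(N)}$.*

*Proof.* Put $F=\langle D|\Psi\rangle=\sum_x\sigma^x\psi_x\varphi_x$. Completeness gives $F=\sum_\nu\mu_\nu a_\nu$, so $R\ge F^2/N^2$ by the Cauchy–Schwarz inequality. For $U=0$, $R=F^2$.

Conditionally on the hole disorder, $F$ is linear in $\psi$. Lemma 3 gives, w.h.p.,

$$e^{-\sqrt N}\max_x\psi_x\varphi_x\le|F|\le N\max_x\psi_x\varphi_x .$$

By (3), the maximum equals $e^{-\gamma_0r+o(N)}$. ∎

### 3.4 Coulomb shake-up

**Proposition 3.** *If $J_h=0$ and $U>0$, then $R\ge e^{-2\gamma_*r-o(N)}$.*

*Proof.* Now $\varphi=\delta_y$, where $y=y_0$ is independent of the electron disorder. We drop the index $e$. Fix $\zeta$ with $\Gamma=\operatorname{Im}\zeta>0$, put $v_x=V(|x-y|)$, and define

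$$f=(h-v-\zeta)^{-1}\psi,\qquad w=(h-v-\zeta)^{-1}\delta_y .$$

Since $\sigma^yf_y=\sum_\nu\mu_\nu a_\nu/(\mathcal E_\nu-\eta^h_y-\zeta)$, we have

$$R\ge\Gamma^2|f_y|^2/N^2.\tag{11}$$

**An exact derivative.** Write $f_x=\psi_x\kappa_x$, $b_x=E_0-v_x-\zeta$ and $c_{xx'}=J\psi_x\psi_{x'}$. By (4), the equation for $f$ becomes

$$\sum_{x'\sim x}c_{xx'}(\kappa_x-\kappa_{x'})+\psi_x^2b_x\kappa_x=\psi_x^2.\tag{12}$$

The matrix of this linear system is symmetric, and row $y$ of its inverse is $\omega_x=w_x/(\psi_x\psi_y)$. Differentiating at fixed $E_0$ gives

$$\psi_x\frac{\partial\kappa_y}{\partial\psi_x}=2\omega_x\psi_x^2(1-b_x\kappa_x)-\sum_{x'\sim x}c_{xx'}(\omega_x-\omega_{x'})(\kappa_x-\kappa_{x'}).$$

Using (12) in the first term, we obtain

$$\psi_y\,\psi_x\frac{\partial\kappa_y}{\partial\psi_x}=j_x-j_{x-1},\qquad j_x=J(\kappa_x-\kappa_{x+1})(w_x\psi_{x+1}+w_{x+1}\psi_x).$$

The function $\kappa_y$ is scale invariant and rational of bounded degree in each $\psi_x$. Lemma 3 therefore gives, w.h.p.,

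$$|f_y|\ge e^{-\sqrt N}N^{-1}\Big(\max_x|j_x|-\min_x|j_x|\Big).\tag{13}$$

It remains to find one bond with small $j_x$ and one with large $j_x$.

**A bond with small $j_x$.** Assume $\delta N\le r\le N/2-2\delta N$, which fails with probability $O(\delta)$. Orient the ring so that $y=x_0+r$, and put $x_1=x_0-\lfloor\delta N\rfloor$.

For $x\neq y$ we have $w_x=Jw_y\sum_{y'\sim y}G(x,y')$, with $G$ as in Lemma 2 and $c\le|w_y|\le1/\Gamma$. At the sites used below, the shorter of the two routes around the ring dominates exponentially. Hence

$$|w_x|=e^{-\gamma(\zeta)|x-y|+o(N)}.\tag{14}$$

Because $|f_x|\le1/\Gamma$ and neighbouring ratios of $\psi$ are bounded,

$$|j_{x_1}|\le C(|w_{x_1}|+|w_{x_1+1}|)\le e^{-\gamma(\zeta)(r+\delta N)+o(N)}.$$

**A bond with large $j_x$.** Let $\Delta$ be the largest $|\kappa_x-\kappa_{x+1}|$ for $x\in\{x_0-1,x_0,x_0+1\}$. Equation (12) gives $|\kappa_x-1/b_x|\le2Jq\Delta/\Gamma$ at $x_0$ and at $x_0+1$. Thus

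$$C\Delta\ge|1/b_{x_0}-1/b_{x_0+1}|\ge c\,|v_{x_0}-v_{x_0+1}|\ge cUN^{-2}.\tag{15}$$

This is the step that requires the long-range Coulomb force.

For the other factor in $j_x$, consider the current $P_x=J\operatorname{Im}(\bar w_xw_{x+1})$. It satisfies $P_{x-1}-P_x=\Gamma|w_x|^2$ for $x\ne y$. Summing from $x_1$ and using (14) gives $|P_x|\ge\Gamma|w_x|^2/2$ at the three sites above. Therefore

$$|w_x\psi_{x+1}+w_{x+1}\psi_x|\ge\frac{\psi_x|P_x|}{J|w_x|}\ge cN^{-1/2}|w_x| .$$

Together with (14) and (15), this shows that $\max_x|j_x|\ge e^{-\gamma(\zeta)r-o(N)}$, which is exponentially larger than $|j_{x_1}|$.

Equations (11) and (13) now give $R\ge e^{-2\gamma(\zeta)r-o(N)}$. After the limit $N\to\infty$, let $\delta\to0$ and let $\zeta$ approach an energy that minimizes $\gamma$. ∎

## 4. Results and discussion

### 4.1 The radiative lifetime distribution

**Theorem.** *Let $T=0$, or let $N^3T\to0$ as $N\to\infty$. For all parameters of Section 2 and for both the direct- and indirect-based models, $\gamma_*<\gamma_0$ and the following statements hold.*

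**(a)** *The lifetime satisfies Eq. (1). For every $0<b<\gamma_*$,*

$$\frac b{\gamma_0}\le\liminf_{N\to\infty}\mathbb P(\tau\le e^{bN})\le\limsup_{N\to\infty}\mathbb P(\tau\le e^{bN})\le\frac b{\gamma_*}.\tag{16}$$

**(b)** *If $U=0$, then $\ln\tau=2\gamma_0r+o(N)$, and $N^{-1}\ln\tau$ converges in law to the uniform distribution on $[0,\gamma_0]$.*

**(c)** *If $J_h=0$ and $U>0$, then $\ln\tau=2\gamma_*r+o(N)$, and $N^{-1}\ln\tau$ converges in law to the uniform distribution on $[0,\gamma_*]$.*

*Proof.* Cover the spectrum by overlapping intervals of length $2t$. Minami's estimate shows that the smaller of the two one-particle gaps above the ground states, $g$, is below $t$ with probability at most $CN^2t$. Hence $g/(NT)\to\infty$ in probability.

Since $\bar n\le1/2$, the chemical potentials lie at or below the ground-state energies. The ground-state occupations lie in $[\bar n/N,1/2]$, and all other occupations are at most $e^{-g/T}$. Using $\sum_\nu\mu_\nu^2=N$, we find

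$$cN^{-2}R\le1/\tau\le CR+CNe^{-g/T}.$$

By Proposition 2 the last term is negligible, so $\ln\tau=-\ln R+O(\ln N)$ w.h.p. Propositions 1–3 give the stated estimates on $\ln\tau$.

By translation invariance, $x_0$ and $y_0$ are independent and uniform on the ring. Thus $2r/N$ converges in law to the uniform distribution on $[0,1]$, which gives the distributional statements.

It remains to prove $\gamma_*<\gamma_0$. Measure energies from the lower band edge. The Lifshitz tail implies $\mathcal N(E)=O(E^2)$ [11]. For small $t>0$,

$$\gamma(t)-\gamma(0)=\int\ln|1-t/E|\,d\mathcal N(E)\le-ct+O(t^2)<0.$$

Here $E>t$ contributes at most $-ct$, the range $t/2\le E\le t$ contributes a nonpositive amount, and $E<t/2$ contributes $O(t^2)$. ∎

A uniform distribution of $\ln\tau$ is the law $\mathcal P(\tau)\propto1/\tau$. Suppose instead that the density were proportional to $\tau^{-p}$, with a fixed $p\ne1$, up to an exponentially large cutoff. Then $N^{-1}\ln\tau$ would concentrate at one end of its range, contradicting (16). In this sense the exponent observed in Ref. [1] is exactly one for the full interacting model, and strong disorder is not required.

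### 4.2 Strong disorder and the role of the interaction

Let $W/J$ be large and the same in each mobile band, as in Ref. [1]. The ordered eigenvalues differ from the ordered site energies by at most $2J$, and the density of states is at most $1/W$. Uniformly for $0\le x\le1$, the Thouless formula then gives

$$\gamma(xW)=\ln\frac WJ-1+x\ln x+(1-x)\ln(1-x)+o(1).$$

The margins of width $2J$ outside $[0,W]$ have the same asymptotic value as the endpoints. Consequently,

$$\gamma_0=\ln\frac WJ-1+o(1),\qquad\gamma_*=\ln\frac W{2J}-1+o(1).$$

The ratio of the two bounds tends to one. For the full model with mobile holes and any $U$, the variable $\ln\tau/[N\ln(W/J)]$ therefore becomes uniform on $[0,1]$ when $N\to\infty$ is followed by $W/J\to\infty$. On this logarithmic scale the interaction drops out, in agreement with Ref. [1].

It does not drop out of the lifetime itself. For an immobile hole and the same disorder realization,

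$$\frac{\tau(U=0)}{\tau(U>0)}=e^{2(\gamma_0-\gamma_*)r+o(N)},\qquad e^{2(\gamma_0-\gamma_*)}\to4\quad(W/J\to\infty).$$

The exponential rate is independent of $U>0$.

This has a simple interpretation. The force exerted by the distant hole mixes higher states into the electron ground state, with amplitudes that are only algebraically small. The least localized of these states reach the hole with exponentially larger amplitude than the ground state does. Because of the algebraic prefactor, the effect need not be visible on the small rings studied in Ref. [1].

### 4.3 Temperature dependence

Some restriction on the temperature is necessary. Fermi–Dirac occupations satisfy $f(E')\ge f(E)e^{-(E'-E)/T}$ for $E'\ge E$. Every occupation is therefore at least $(\bar n/N)e^{-(W+4J)/T}$. Equation (2) then gives, for every sample,

$$-O(\ln N)\le\ln\tau\le C/T+O(\ln N).$$

If $NT\to\infty$, the variable $N^{-1}\ln\tau$ tends to zero and the exponentially wide power-law range disappears. This agrees with the observation of the power law only at the lowest temperatures in Ref. [1].

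## 5. Conclusions

We have derived the low-temperature lifetime statistics of the correlated-plasma luminescence model at arbitrary disorder and Coulomb strength. The power-law exponent is one, and the cutoff lies between $e^{\gamma_*N}$ and $e^{\gamma_0N}$ to exponential accuracy. Neither bound can be improved over the class of models considered. For an immobile hole, an arbitrarily weak Coulomb interaction moves the cutoff from the larger value to the smaller one.

For mobile holes with $U>0$, we expect the cutoff exponent to be $\gamma_*$ as well, but we have proved only the bounds (1) and (16). The temperature range between $N^{-3}$ and $N^{-1}$ and the log-normal regime are not treated. All results concern the source term in Eq. (2) at fixed carrier number. Phonon-assisted relaxation may redistribute the admixed high-energy components and lies outside that model.
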